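\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\def\reg{\operatorname{reg}}
\def\depth{\operatorname{depth}}
\def\Ass{\operatorname{Ass}}
\def\rstab{\operatorname{rstab}}
\def\dstab{\operatorname{dstab}}
\def\astab{\operatorname{astab}}
\def\conv{\operatorname{conv}}
\def\mm{{\mathfrak m}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\eps{\varepsilon}

\begin{document}

\title[Stability of regularity and depth]{On the stability indices of the regularity and of the depth of powers of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the largest stability indices of monomial ideals in $n\ge3$ variables generated in degrees at most $d$. It is $d^{n-1}$ for the Castelnuovo-Mumford regularity of the powers and for the Ratliff-Rush filtration, and $d^{n-2}$ for the depth and the associated primes. We also show that all these indices are at most $(n+1)^2(1+d+\cdots+d^n)$.
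\end{abstract}
\maketitle

\section*{Introduction}

Let $S=k[x_1,\ldots,x_n]$ be a polynomial ring over a field, with maximal graded ideal $\mm$. The Castelnuovo-Mumford regularity of a nonzero graded ideal $I$ is given in terms of its Betti numbers by
$$\reg I=\max\{j-i|\ \beta_{i,j}(I)\neq0\}.$$

By a theorem of Cutkosky, Herzog and Trung \cite{CHT} and of Kodiyalam \cite{Ko}, there are integers $\rho(I)$ and $e(I)$ with $\reg I^t=\rho(I)t+e(I)$ for all large $t$. Brodmann \cite{Br1,Br2} proved that $\depth S/I^t$ and $\Ass S/I^t$ are eventually constant. We write $\rstab(I)$, $\dstab(I)$ and $\astab(I)$ for the least positive $t$ from which these three statements hold. Similarly, $s^*(I)$ is the least positive $t$ from which $I^t$ equals its Ratliff-Rush closure $\widetilde{I^t}=\bigcup_j I^{t+j}:I^j$. The basic problem is to find out how large these stability indices can be.

For an equigenerated $\mm$-primary ideal, Eisenbud and Ulrich \cite{EU} bounded $\rstab(I)$ by means of the regularity of the Rees algebra $R(I)$, and conjectured that the latter equals the regularity of the fiber ring. Rossi, D. T. Trung and N. V. Trung \cite{RTT} related $\reg R(I)$ to $s^*(I)$. Using this relation, D. T. Trung \cite{Tr} disproved the conjecture with a monomial ideal in two variables.

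Monomial ideals are also the main class for which explicit bounds have been sought. Hoa \cite{Ho1} bounded $\astab(I)$ by a power of the generating degree $d$ whose exponent involves the number of generators of $I$ (see also \cite{HRR}). He also gave examples where $\astab(I)$ grows like $d^{n-2}$. For the regularity, bounds are available for the integral closures of the powers \cite{Ho2,TZ}. We know of no published bound for $\rstab(I)$ or $\dstab(I)$ that covers all monomial ideals.

The purpose of this paper is to find the true order of all four indices for monomial ideals.
\medskip

\noindent{\bf Theorem A.} {\it Fix $n\ge3$, and let $I$ range over the nonzero proper monomial ideals of $S$ generated in degrees at most $d$. For large $d$, and up to positive factors depending only on $n$,

{\rm (i)} the maxima of $\rstab(I)$, of $e(I)$ and of $s^*(I)$ are $d^{n-1}$;

{\rm (ii)} the maxima of $\dstab(I)$ and of $\astab(I)$ are $d^{n-2}$.}
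\medskip

We do not track the constants in Theorem A. A different argument gives an explicit bound, at the price of a slightly larger exponent.
\medskip

\noindent{\bf Theorem B.} {\it For every nonzero proper monomial ideal $I\subset S$ generated in degrees at most $d$, the numbers $\rstab(I)$, $e(I)$, $s^*(I)$, $\dstab(I)$ and $\astab(I)$ are at most $(n+1)^2(1+d+\cdots+d^n)$.}
\medskip

Section 1 reduces the upper bounds to a cancellation property of the semigroup of $R(I)$. Section 2 proves Theorem B. Its key lemma extends Gomory's pigeonhole argument \cite{Go} from one simplex to a triangulation, by means of Hall's marriage theorem. A related decomposition of semigroup elements, into a bounded part and a part on a face, is used in \cite{GSW}.

Section 3 contains the upper bounds of Theorem A. There we borrow from Eisenbrand and Weismantel \cite{EW} the idea of comparing an integer solution with a real one through the Steinitz lemma. To reach the right exponents we add a covering argument: if the partial sums do not repeat, there are enough of them to build a new integer solution.

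The last section gives the matching lower bounds. It also shows that $\rstab(I)$ can be exponential in $n$ for ideals generated by squarefree cubics.

\section{Regularity and the Rees semigroup}

From now on $I=(x^a|\ a\in E)$, where $E\subset\NN^n$ is non-empty and $1\le|a|\le d$ for $a\in E$. Here $|a|$ is the sum of the coordinates. In $\ZZ^{n+1}$ put $\eps_i=(e_i,0)$ for $1\le i\le n$ and $\hat a=(a,1)$ for $a\in E$. We call these vectors the {\it letters}, and we call the last coordinate the {\it level}.

Let $B$ be the monoid and $C$ the real cone generated by the letters. Then $(m,t)\in B$ means $x^m\in I^t$, so $R(I)=k[B]$. The cone $C$ is pointed and has dimension $n+1$. A {\it facet form} is a linear form which is non-negative on $C$ and cuts out a facet.

By a {\it vertex} we mean a vertex of the Newton polyhedron $\conv E+\RR^n_{\ge0}$. Let $\rho$ be the largest degree of a vertex. The cone $C$ is generated by the $\eps_i$ and the $\hat a$ with $a$ a vertex. By Carath\'eodory's theorem, for $\gamma>0$,
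\begin{equation}\label{heavy}
\text{a point of $C$ of level $\ge(n+1)\gamma$ lies in $\gamma\hat a+C$ for some vertex $a$.}
\end{equation}

For $\sigma\subseteq\{1,\ldots,n\}$ let $\eps_\sigma=\sum_{i\in\sigma}\eps_i$. For $y\in\ZZ^{n+1}$ consider the simplicial complex $K(y)=\{\sigma|\ y-\eps_\sigma\in B\}$. By \cite[Theorem 1.34]{MS},
\begin{equation}\label{betti}
\beta_{i,m}(I^t)=\dim_k\widetilde H_{i-1}(K(m,t);k).
\end{equation}

We say that a letter $b$ is {\it removable at} $y$ if $K(y-b)=K(y)=K(y+b)$. Equivalently, $y'\in B$ implies $y'-b\in B$ for all $y'$ of the form $y-\eps_\sigma$ or $y-\eps_\sigma+b$. A positive integer $\gamma$ is {\it admissible} if every letter $b$ is removable at every lattice point of $\gamma b+C$ of level at least $(n+1)\gamma$.

\begin{Lemma}\label{depth}
Let $t_0\ge1$. Suppose that at every point of $B$ of level at least $t_0$ some letter $\hat a$ is removable. Then $\dstab(I)\le t_0$.
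\end{Lemma}

\begin{proof}
For $t\ge t_0$, formula \eqref{betti} shows that $\beta_i(I^t)\ne0$ if and only if $\beta_i(I^{t+1})\neq0$. So the projective dimension is constant in this range.
\end{proof}

\begin{Theorem}\label{criterion}
If $\gamma$ is admissible, then $\rstab(I)$, $s^*(I)$ and $\dstab(I)$ are at most $(n+1)\gamma$. Moreover $\rho(I)=\rho$ and $0\le e(I)\le n\gamma$.
\end{Theorem}

\begin{proof}
The bound for $\dstab(I)$ follows from \eqref{heavy} and Lemma \ref{depth}. Let $t\ge(n+1)\gamma$.

Suppose $x^m\in\widetilde{I^t}$ and put $y=(m,t)$. Then $y+j\hat a\in B$ for all $a\in E$ and large $j$. A facet form either vanishes on some $\hat a$ or is a multiple of the level, so $y\in C$. With $a$ as in \eqref{heavy} we have $K(y)=K(y+j\hat a)$ for all $j\ge0$. Hence $y\in B$, which gives the bound for $s^*(I)$.

Put $e_t=\reg I^t-\rho t$. For a vertex $a$ the monomial $x^{ta}$ is a minimal generator of $I^t$, so $e_t\ge0$. Choose $y=(m,t)$ and $i$ with $\beta_{i,m}(I^t)\ne0$ and $|m|-i=\reg I^t$. Write
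$$y=\sum z_a\hat a+\sum s_l\eps_l$$
with at most $n+1$ terms, positive coefficients and vertices $a$. Let $j\le n$ be the number of terms in the second sum. If $s_l\ge\gamma$, then $K(y-\eps_l)=K(y)$, so $K(y)$ is a cone with apex $l$, against \eqref{betti}. Thus all $s_l<\gamma$, and $e_t\le |m|-\rho t\le n\gamma$.

Since $|m|\ge\rho t$, we also get $\sum z_a(\rho-|a|)\le j\gamma$. So the $z_a$ with $|a|=\rho$ add up to at least $t-j\gamma\ge(n+1-j)\gamma$. Therefore
\begin{equation}\label{top}
y\in\gamma\hat a+C\ \text{ for some vertex $a$ with } |a|=\rho.
\end{equation}
This $\hat a$ is removable at $y$, and \eqref{betti} gives $e_{t-1}\ge e_t$ and $e_{t+1}\ge e_t$. Hence $e_t$ is constant for $t\ge(n+1)\gamma$.
\end{proof}

\begin{Remark}\label{ass}
{\rm For a non-empty set $F$ of variables, let $I_F\subseteq k[F]$ be obtained by setting the other variables equal to $1$. The prime $(F)$ belongs to $\Ass S/I^t$ if and only if $I_F$ is proper and $\depth k[F]/I_F^t=0$. For $|F|\le2$ this condition does not depend on $t$. So it is enough to prove the upper bounds for $\dstab$; those for $\astab$ follow.}
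\end{Remark}

\section{An explicit bound}

The origin and all letters lie in the polytope
$$Q=\{(m,t)|\ m\ge0,\ 0\le t\le1,\ |m|\le1+(d-1)t\}.$$
Its normalized volume is
$$V=(n+1)\int_0^1(1+(d-1)t)^n\,dt=1+d+\cdots+d^n.$$

\begin{Lemma}\label{gap}
Let $b$ be a letter. If $y\in B$ and $y-Vb\in C$, then $y-b\in B$.
\end{Lemma}

\begin{proof}
A {\it representation} of $x\in C$ is a real vector $z\ge0$, indexed by the letters, with $x=\sum z_cc$. Order such vectors lexicographically, with $b$ as the first index, and let $z(x)$ be the largest representation of $x$.

Call a set $\sigma$ of letters a {\it face} if there is no lexicographically positive relation $\sum\delta_cc=0$ with $\delta_c\ge0$ for all $c\notin\sigma$. Faces are linearly independent, and subsets of faces are faces. A representation of $x$ equals $z(x)$ exactly when its support is a face.

A face with $n+1$ elements will be called a {\it cell}. Every cell $\sigma$ contains $b$, since $z(x)_b>0$ for $x$ in the interior of $C$. Put $\nu_\sigma(x)=\pm\det(\sigma\setminus\{b\},x)$, with the sign for which $\nu_\sigma(b)>0$. By the definition of a face, $\nu_\sigma\ge0$ on all letters, hence on $C$.

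Choose a coset $X$ of $\ZZ^{n+1}$ in $\RR^{n+1}$ which meets no proper subspace spanned by letters. The open parallelepiped spanned by a cell $\sigma$ contains $\nu_\sigma(b)$ points of $X$. Let $W$ be the set of all these points, and let $\sigma(h)$ be the cell of $h\in W$. Each $x\in X\cap C$ satisfies $z(x)=z(h)+v$ with $h\in W$ and $v\ge0$ integral.

Let $u$ be the largest integral representation of $y$. We claim that one cannot assign to each $h\in W$ a letter $c(h)\notin\sigma(h)$ so that each letter $c$ is used at most $u_c$ times. Suppose one can, and write $z(h+c(h))=z(h')+v(h)$ as above. Since $\sigma(h)\cup\{c(h)\}$ is not a face,
$$z(h)+\mathbf 1_{c(h)}<z(h')+v(h),$$
where $\mathbf 1_c$ denotes a unit vector. Add these inequalities over a cycle of the map $h\mapsto h'$. We get $\sum\mathbf 1_{c(h)}<\sum v(h)$, and both sides represent the same point. Then $u-\sum\mathbf 1_{c(h)}+\sum v(h)$ is a larger integral representation of $y$. This proves the claim.

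By Hall's theorem there is a non-empty $W'\subseteq W$ with
$$\sum_{c\notin\tau}u_c<|W'|,\qquad\text{where }\tau=\bigcap_{h\in W'}\sigma(h).$$
Let $L$ be the sum of the $\nu_\sigma$ over the distinct cells of the points of $W'$. Then $L\ge0$ on $C$, $L(b)\ge|W'|$, and $L$ vanishes on $\tau\setminus\{b\}$.

Furthermore $L(c)\le V$ for every letter $c$. Indeed, $\nu_\sigma(c)$ is the normalized volume of the simplex $\conv(0,\sigma\setminus\{b\},c)\subseteq Q$. If $x$ is an interior point of this simplex, the ray $x-\RR_{\ge0}c$ leaves $C$ at a point $x'$ such that $z(x')$ has support $\sigma\setminus\{b\}$. So these simplices have disjoint interiors.

If $y-b\notin B$, then $u_b=0$, and $L(y)=\sum_{c\notin\tau}u_cL(c)<VL(b)$. This contradicts $y-Vb\in C$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem \ref{criterion} and Remark \ref{ass} it suffices to show that $\gamma=(n+1)V$ is admissible. Let $y\in\gamma b+C$, and let $y'\in B$ be of the form $y-\eps_\sigma$ or $y-\eps_\sigma+b$.

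Each facet has a form $\nu=\pm\det(c_1,\ldots,c_n,\cdot)$ with letters $c_i$, and its values on letters are integers between $0$ and $V$. If $\nu(b)\ge1$, then $\nu(y')\ge\gamma\nu(b)-nV\ge V\nu(b)$. If $\nu(b)=0$, the inequality $\nu(y')\ge V\nu(b)$ holds because $y'\in C$. Hence $y'-Vb\in C$, and Lemma \ref{gap} applies.
\end{proof}

\section{The case of a fixed number of variables}

In this section $n\ge2$. The constants implied by $O(\cdot)$, $\ll$ and $\gg$ are positive and depend only on $n$.

We use the Steinitz lemma in the following form \cite{GS}: vectors of norm at most $1$ and sum $0$ in an $N$-dimensional normed space can be ordered so that all partial sums have norm at most $N$. We also need a simple fact on generating sets.

\begin{Lemma}\label{generate}
Let $N\le n+1$, and let $Z=-Z$ be a finite generating set of $\ZZ^N$ containing $0$. Let $\Delta$ be the largest determinant of $N$ elements of $Z$. Then $|Z|\ll\Delta$, and every lattice point of $(2n+1)\conv Z$ is a sum of $O(\Delta/|Z|)$ elements of $Z$.
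\end{Lemma}

\begin{proof}
Choose $N$ elements of $Z$ with determinant $\Delta$, and let $\Lambda$ be the lattice they generate. In this basis the elements of $Z$ have coordinates in $[-1,1]$. So the image $\bar Z$ of $Z$ in $\ZZ^N/\Lambda$ satisfies $3^{-N}|Z|\le|\bar Z|\le\Delta$.

Let $\ell$ be the diameter of the Cayley graph of $\bar Z$. The translates of $\bar Z$ by every third vertex of a geodesic are disjoint, so $\ell\le3\Delta/|\bar Z|$. Subtracting $\ell$ elements of $Z$ from the given point, we reach a point of $\Lambda$ whose coordinates have absolute value at most $\ell+2n+1$.
\end{proof}

We now fix the notation for the rest of the section. Let $h\ge1$ be $n-1$ or $n-2$, and put $\gamma=\kappa d^h$. Here $\kappa$ is a large integer depending only on $n$; {\it the implied constants do not depend on $\kappa$}. Fix a lattice point $y_0\in C$ of level at least $(n+1)\gamma$, and put
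$$y=y_0+\eps_1+\cdots+\eps_n.$$
This is an interior point of $C$. Normalize all facet forms by $\nu(y)=1$, and define a norm by $\|p\|=\max_\nu|\nu(p)|$. For $p\in C$ we have $\|p\|\le1$ if and only if $y-p\in C$.

For a letter $c$ let $\lambda_c=1/\|c\|$. This is the largest $\lambda$ with $y-\lambda c\in C$. Put $q_i=\lambda_{\eps_i}\ge1$, and number the variables so that $q_1$ is the smallest. Choose facet forms $\nu_i$ with $\nu_i(\eps_i)=1/q_i$. Let
\begin{align*}
D&=\conv\{\pm\lambda_cc|\ c\text{ a letter},\ \lambda_c\ge q_1\},\\
\Psi&=\{\text{linear forms }\psi|\ |\psi|\le1\text{ on }D\}.
\end{align*}
Then $D$ lies in the unit ball, $\Psi$ contains all facet forms, and $|\psi(\eps_i)|\le1/q_i$ for $\psi\in\Psi$.

The box $\Pi=[-d,d]^n\times[-1,1]$ contains all letters. Carath\'eodory's theorem and rounding down show that
\begin{equation}\label{round}
C\cap\ZZ^{n+1}\subseteq B+\big(C\cap(n+1)\Pi\big).
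\end{equation}

A {\it test} consists of a letter $b$, a set $J\subset\{1,\ldots,n\}$ with $n-1-h$ elements, and a representation $z$ of $y$ with at most $n+2$ nonzero entries and $z_b\ge\gamma$. If $J=\{j\}$, we also require that $b\neq\eps_j$ and that $\nu_j$ vanishes on all letters other than $\eps_j$ in the support of $z$. The test {\it fails} if $b$ is not removable at $y_0$. We write $\pi$ for the projection which deletes the coordinates in $J$.

\begin{Lemma}\label{many}
Suppose that a test fails. Then $q_1\ll d$. Moreover, for $q_1\le q\le\gamma$ there are $g\in B$ and a finite set $P\subset\ZZ^{n+1}$ containing $0$ such that
$$|\pi(P)|\ge\gamma/q,\qquad g\pm P\subset B,\qquad P\subset O(1)\Pi,\qquad P\cup\{g\}\subset O(1/q)D.$$
\end{Lemma}

\begin{proof}
Let $y'\in B$ be of the form $y_0-\eps_\sigma$ or $y_0-\eps_\sigma+b$, with $y'-b\notin B$. Then $\|y'\|\le2$, and
\begin{equation}\label{near}
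y-(y'-b)\in C,\qquad\|y-(y'-b)\|\le2n/q_1+1/\gamma.
\end{equation}
Let $w=(n+1)d\sum\eps_i$. If $r$ is a lattice point of $C\cap(n+1)\Pi$ of level $l$, then $r+w-l\hat a\in\NN^n\times\{0\}$ for any $a\in E$, so $r+w\in B$. By \eqref{round} it follows that $y'-b-w\notin C$. Together with \eqref{near} this gives $q_1\ll d$.

Call a letter $c$ {\it small} if $\lambda_c\ge q$. Note that $b$ is small. Let $H$ be the convex hull of the small letters and their negatives, so that $H\subseteq\Pi\cap q^{-1}D$. Write $y'$ as a sum of letters. Let $c_1,\ldots,c_M$ be the small ones among them, with repetitions, and let $x'$ be their sum. Put $x=\sum_{c\text{ small}}z_cc$.

A non-negative combination of letters which has norm at most $2$ can be rewritten with at most $n+1$ of the same letters, and then the coefficient of $c$ is at most $2\lambda_c$. Hence $x,x'\in O(1)D$ and $y-x,\,y'-x'\in O(q)\Pi$. In particular $x-x'\in O(q)\Pi$.

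Apply the Steinitz lemma to the vectors $c_i-x'/M\in2H$, if $M>0$. After reordering, we have for $0\le\theta\le1$
\begin{align*}
x'(\theta)&:=c_1+\cdots+c_{\lfloor\theta M\rfloor}\in\theta x'+O(1)H,\\
x(\theta)&:=\sum_{c\text{ small}}\lfloor\theta z_c\rfloor c\in\theta x+O(1)H.
\end{align*}
Put $g=x(1/q)+x'(1/q)$. Let $P$ consist of the vectors $x(\theta)-x'(\theta)$, where $\theta=i/\gamma$ with $i$ an integer and $0\le i\le\gamma/q$. The last three assertions are clear.

It remains to see that two such values $\theta_1<\theta_2$ cannot give the same image under $\pi$. Suppose they do. The vector $x(\theta_2)-x(\theta_1)$ is a sum of letters in the support of $z$, and $b$ occurs in it because $z_b\ge\gamma$. Let $v$ be this sum with the letters $\eps_j$, $j\in J$, omitted. Put $v'=x'(\theta_2)-x'(\theta_1)$.

If $J=\emptyset$, then $v'=v$. If $J=\{j\}$, then $v'=v+\mu\eps_j$ with $\mu\in\ZZ$, and $\mu\ge0$ because $\nu_j(v)=0\le\nu_j(v')$. In both cases $y'\in v'+B\subseteq b+B$, a contradiction.
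\end{proof}

The next lemma is the covering argument. Put $\eta=1/(2n+4)$.

\begin{Lemma}\label{cover}
Suppose that a test fails, and that $\nu_1(\eps_j)=0$ for $j\in J$. Then $\Psi$ is compact, and

{\rm (i)} there are $\psi\in\Psi$ and $r\in C\cap(n+1)\Pi$ such that $\|r\|\le1$, $\psi(r)<-\eta$ and $\psi(\eps_i)\ge0$ for all $i$;

{\rm (ii)} there is $\varphi\in\Psi$ with $\varphi(\eps_1)=0$ and $|\varphi(\eps_i)|\gg1/d$ for some $i$.
\end{Lemma}

\begin{proof}
Let $y'$ be as in the previous proof. Since $q_1\ll d$ and $\kappa$ is large, $q_1\le\gamma$. By \eqref{heavy} some $\hat a$ has $\lambda_{\hat a}\ge\gamma$. So $D$ spans $\RR^{n+1}$, and $\Psi$ is compact.

Among the letters with $\lambda_c\ge q_1$ choose a basis $G$ of $\RR^{n+1}$ which maximizes $|\det(\lambda_cc)_{c\in G}|$. By Cramer's rule,
$$D\subseteq\sum_{c\in G}[-\lambda_c,\lambda_c]\,c.$$
The set $G'=G\cup\{\eps_1,\ldots,\eps_n\}$ generates $\ZZ^{n+1}$. Take $g$ and $P$ from Lemma \ref{many} with $q=q_1$, and put
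$$Z=\pm(P\cup G'),\qquad g'=g+\sum_{c\in G'}c.$$
Then $g'+Z\subset B$ and $Z\subset O(1)\Pi$. The vector $g'$ and all elements of $Z$ have norm $O(1/q_1)$.

The form $q_1\nu_1$ factors through $\pi$ and is $O(1)$ on $Z$. Replacing the first coordinate by this form preserves determinants, so the determinants of $\pi(Z)$ are $O(d^h)$. Since $|\pi(Z)|\ge\kappa d^h/q_1$, Lemma \ref{generate} gives $q_1\gg\kappa$. It also gives an integer $R\ll q_1/\kappa$ such that every lattice point of $(2n+1)\conv\pi(Z)$ is a sum of $R$ elements of $\pi(Z)$.

Put
$$w=Rg'+\sum_{c\in G}\lceil\eta\lambda_c\rceil c+\sum_{j\in J}\lceil\eta q_j\rceil\eps_j.$$
Then $\|w\|\le\frac12+O(1/\kappa)$, so $y'-b-w\in C$ by \eqref{near}. By \eqref{round} there is a lattice point $r\in C\cap(n+1)\Pi$ with $y'-b\in w+r+B$. It satisfies $\|r\|\le1$ and $w+r\notin B$.

We claim that $r\notin\sum\RR_{\ge0}\eps_i+\eta D$. Otherwise $r=\sum\mu_i\eps_i+\sum_{c\in G}\alpha_cc$ with $\mu_i\ge0$ and $|\alpha_c|\le\eta\lambda_c$. Then
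$$r'=r-\sum\lfloor\mu_i\rfloor\eps_i-\sum\lfloor\alpha_c\rfloor c$$
is a lattice point of $(2n+1)\conv Z$. So $r'=s_1+\cdots+s_R+\sum_{j\in J}\mu_j'\eps_j$ with $s_i\in Z$ and $\mu_j'\in\ZZ$. The last sum has norm $O(1/\kappa)$, hence $|\mu_j'|\le\eta q_j$. Since $g'+s_i\in B$, the choice of $w$ gives $w+r\in B$. This proves the claim, and a separating hyperplane gives (i).

For (ii) let $\varphi=\frac12(\psi-q_1\psi(\eps_1)\nu_1)$. Then $\varphi\in\Psi$, $\varphi(\eps_1)=0$ and $\varphi(r)<-\eta/2$. Now $r=O(1)\hat a+\sum O(d)\eps_i$, and therefore
\begin{equation}\label{value}
|\chi(r)|\ll1/\kappa+d\max_i|\chi(\eps_i)|\qquad\text{for all }\chi\in\Psi.
\end{equation}
Taking $\chi=\varphi$ finishes the proof.
\end{proof}

\begin{Theorem}\label{sharp1}
For $\kappa$ large in terms of $n$, the number $\kappa d^{n-1}$ is admissible.
\end{Theorem}

\begin{proof}
Take $h=n-1$. Suppose that $y_0\in\gamma b+C$ and that $b$ is not removable at $y_0$. By Carath\'eodory's theorem applied to $y-\gamma b$, there is a failing test with $J=\emptyset$. Take $\varphi$ and $i$ from Lemma \ref{cover}(ii), and $P$ from Lemma \ref{many} with $q=\max\{d,q_1\}\ll d$.

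Both $\varphi$ and $\nu_1$ are $O(1/d)$ on $P$. For a point of $P$ there are $O(d^{n-2})$ choices for the coordinates other than the first and the $i$-th. Then $\varphi$ leaves $O(1)$ choices for the $i$-th coordinate, and $\nu_1$ leaves $O(1)$ choices for the first. So $\kappa d^{n-2}\ll|P|\ll d^{n-2}$, which is false for large $\kappa$.
\end{proof}

When the Newton polyhedron has no compact facet, a suitable choice of the letter saves another factor $d$.

\begin{Theorem}\label{sharp2}
Let $n\ge3$, and suppose that every facet form vanishes on some $\eps_i$. For $\kappa$ large in terms of $n$, at every lattice point of $C$ of level at least $(n+1)\kappa d^{n-2}$ some letter $\hat a$ is removable.
\end{Theorem}

\begin{proof}
Take $h=n-2$, and suppose that no $\hat a$ is removable at $y_0$. For each $j$ the point $y-q_j\eps_j$ is a non-negative combination of $n$ letters on the facet of $\nu_j$. Some $\hat a$ has coefficient at least $\gamma$ in it. So there is a failing test with $J=\{j\}$ for {\it every} $j$.

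By hypothesis there are $j$ and $l$ with $\nu_1(\eps_j)=0$ and $\nu_j(\eps_l)=0$. Take $\psi$ and $r$ from Lemma \ref{cover}, applied with $J=\{j\}$. Among all $\varphi\in\Psi$ with $\varphi(\eps_1)=0$ and all $i$, maximize $|\varphi(\eps_i)|$. We may assume that the maximum is attained with $i=2$. By Lemma \ref{cover}(ii), $|\varphi(\eps_2)|\gg1/d$. Since also $q_1\ll d$, we have for all $i$
\begin{equation}\label{ratio}
\frac{|\varphi(\eps_i)|}{|\varphi(\eps_2)|}\ll\min\{1,d/q_i\},\qquad
\frac{\nu_1(\eps_i)}{\nu_1(\eps_1)}\ll\min\{1,d/q_i\}.
\end{equation}

Let $\delta>0$ be small in terms of $n$, and let $\kappa$ be large in terms of $n$ and $\delta$. We claim that every $\chi\in\Psi$ with $\chi(\eps_1)=\chi(\eps_2)=0$ satisfies
$$|\chi(\eps_i)|\le\delta/\max\{d,q_i\}\qquad\text{for all }i.$$
Suppose that this fails for some $i\ge3$. Take $P$ from Lemma \ref{many} with $J=\{i\}$ and $q=\max\{d,q_1\}$. The forms $\chi,\varphi,\nu_1$ are $O(1/d)$ on $P$. Consider two points of $P$ whose difference has the form $p_1\eps_1+p_2\eps_2+p_i\eps_i$. Applying $\chi$ we get $|p_i|\ll\delta^{-1}\max\{1,q_i/d\}$. Applying $\varphi$ and then $\nu_1$, and using \eqref{ratio}, we get $|p_2|\ll\delta^{-1}$ and $|p_1|\ll\delta^{-1}$. Hence
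$$\kappa d^{n-3}\ll|\pi(P)|\ll\delta^{-2}d^{n-3}.$$
This is false for large $\kappa$, and the claim follows.

Call a linear form {\it negligible} if it is $O(\delta)$ on $r,q_1\eps_1,\ldots,q_n\eps_n$. Each form in $\Psi$ can be written as $\alpha\nu_1+\beta\varphi+4\chi$ with $|\alpha|\le1$, $|\beta|\le2$ and $\chi$ as in the claim; the bound for $\beta$ comes from the maximality of $\varphi$. By the claim and \eqref{value}, $\chi$ is negligible.

For the form $\nu_j$, evaluation at $q_j\eps_j$ gives $|\beta|\ge1/2$. So we can solve for $\varphi$, and every form in $\Psi$ equals
$$\alpha\nu_1+\beta\nu_j+(\text{a negligible form}),\qquad\alpha,\beta=O(1).$$
Writing $\nu_l$ in this way and evaluating at $q_l\eps_l$, we find $\nu_1(q_l\eps_l)\gg1$.

Finally write $\psi$ in this way. Evaluation at $q_j\eps_j$ gives $\beta\ge-O(\delta)$, and evaluation at $q_l\eps_l$ gives $\alpha\ge-O(\delta)$. As $\nu_1(r)$ and $\nu_j(r)$ lie in $[0,1]$, we obtain $\psi(r)\ge-O(\delta)$. For small $\delta$ this contradicts $\psi(r)<-\eta$.
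\end{proof}

The remaining case is settled by counting generators.

\begin{Lemma}\label{compact}
If some facet form is positive on all $\eps_i$, then $\depth S/I^t=0$ for $t\ge(n-1)d^{n-2}$.
\end{Lemma}

\begin{proof}
The facet contains $n$ linearly independent letters $\hat a$. Their sums give $\binom{t+n-1}{n-1}$ minimal generators of $I^t$.

We may assume that $k$ is infinite. If $\depth S/I^t>0$, reduction modulo a general linear form gives an ideal $I'$ in $n-1$ variables with the same Betti numbers. It has at most $\dim I'_j-\dim I'_{j-1}$ minimal generators of degree $j$, and none of degree above $td$. Hence
$$\binom{t+n-1}{n-1}\le\binom{td+n-2}{n-2}\le d^{n-2}\binom{t+n-2}{n-2},$$
which gives $t+n-1\le(n-1)d^{n-2}$.
\end{proof}

The upper bounds in Theorem A(i) now follow from Theorems \ref{criterion} and \ref{sharp1}, and they hold for $n=2$ as well. Those in Theorem A(ii) follow from Theorem \ref{sharp2}, Lemmas \ref{depth} and \ref{compact}, and Remark \ref{ass}.

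\begin{Remark}
{\rm If $T\ge\max\{t,s^*(I)\}$, then $\widetilde{I^t}=I^T:I^{T-t}$. So our bounds give a way to compute the Ratliff-Rush filtration of any monomial ideal. In two variables it requires only the powers up to $T=O(d)$. The general estimate recalled in \cite[Section 1]{Tr} for equigenerated $\mm$-primary ideals is $T=d^2(d^2-1)$.}
\end{Remark}

\section{Analysis of extremal examples}

The first two results of this section give the lower bounds in Theorem A. The idea of the first one, to attach a new variable to an element of a Ratliff-Rush closure, already appears in the examples of \cite{Ho1}.

\begin{Proposition}
Let $n\ge3$ and $q\ge2$. Among the monomial ideals of $S$ generated in degrees at most $(n+1)q+1$, there is one with $s^*\ge q^{n-1}$, and one with $\dstab\ge q^{n-2}$ and $\astab\ge q^{n-2}$.
\end{Proposition}

\begin{proof}
For $r\ge1$ consider the basis $b_1=e_1$, $b_i=e_i-qe_{i-1}$ of $\ZZ^r$. Put $u=qe_r$ and
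$$A=\{0,b_1,\ldots,b_r\}\cup\{je_r|\ q<j\le2q+1\}\cup\{b_i+je_r|\ 1\le i\le r,\ q\le j\le2q\}.$$
Since $u=qb_r+q^2b_{r-1}+\cdots+q^rb_1$, it is a sum of $M=q+\cdots+q^r$ elements of $A$. It is not a sum of fewer. Indeed, the linear form with value $1$ on all $b_i$ has value $M$ on $u$, and its values on $A$ are $0$, $1$ or greater than $M$.

We have $u+a\in A+A$ for $a=u$ and for all nonzero $a\in A$. Indeed, if $a$ is one of $u$, $b_i$, $b_i+qe_r$, $(q+1)e_r$, then $u+a\in A$. In the other cases $u+a=(q+1)e_r+(a-e_r)$.

To $a\in A\cup\{u\}$ attach the monomial $f_a=x_{r+1}^{2q+1-|a|}\prod_{i\le r}x_i^{q+a_i}$ of degree $(r+2)q+1$. Let $J=(f_a|\ a\in A)$. We have shown that $f_u^2\in J^2$ and $f_uJ^{M-1}\subseteq J^M$. So $(J,f_u)^t=J^t$ for $t\ge M$, while $f_uf_0^{t-1}\notin J^t$ for $1\le t<M$. With $r=n-1$ this gives $s^*(J)\ge M\ge q^{n-1}$.

Now let $r=n-2$ and $I=J+f_u\mm$. For $1\le t<M$ the monomial $f_uf_0^{t-1}$ is a nonzero socle element of $S/I^t$. For $t\ge M$ we have $I^t=J^t$, so $x_n$ is a non-zerodivisor on $S/I^t$. Thus $\dstab(I)$ and $\astab(I)$ are at least $M\ge q^{n-2}$.
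\end{proof}

For the regularity we first make $e(I)$ large. We then add one generator which raises the slope and makes the intercept small.

\begin{Proposition}
Let $n\ge3$, and let $q$ be large in terms of $n$. Among the monomial ideals of $S$ generated in degrees at most $nq$, there is one with $e\ge q^{n-1}$, and one with $\rstab\ge q^{n-1}/2$.
\end{Proposition}

\begin{proof}
Denote the variables by $z$ and $x_i$, $i\in\ZZ/(n-1)$. In $\NN^{n-1}$ put
$$b=(q,\ldots,q),\qquad a_i=b+qe_i-e_{i+1}-(q-1)e_0,\qquad v=b+3e_0-2e_1.$$
The vectors $b$ and $a_i$ have degree $\delta=(n-1)q$, and $|v|=\delta+1$. The integer relations among $a_0-b,\ldots,a_{n-2}-b$ are the multiples of $(q^{n-2},\ldots,q,1)$. Hence $b$ is a convex combination of the $a_i$, and in every integer affine relation among these points the coefficient of $b$ is divisible by $M=1+q+\cdots+q^{n-2}$. Let
$$I_0=(x^{a_0},\ldots,x^{a_{n-2}},x^bz^q),\quad I_1=(x^{a_0},\ldots,x^{a_{n-2}},x^v),\quad I=I_0+I_1.$$

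For $t\ge M-1$ let $f=(x^bz^q)^{M-1}(x^{a_0})^{t-M+1}$. A product of $t$ generators of $I$ which divides $f$ has degree at most $\delta t$ in the $x_i$. So it avoids $x^v$ and has the same $x$-part as $f$. By the divisibility above it equals $f$. Thus $f$ is a minimal generator of both $I_0^t$ and $I^t$, and
\begin{equation}\label{lower}
\reg I_0^t,\ \reg I^t\ \ge\ \delta t+q(M-1)\ \ge\ \delta t+q^{n-1}\qquad\text{for }t\ge M-1.
\end{equation}
Since $\rho(I_0)=\delta$, we get $e(I_0)\ge q^{n-1}$.

The generator $x^v$ has a smaller exponent of $x_1$ than all the others. So $v$ is a vertex for $I$ and for $I_1$, and it is the only vertex of degree $\rho(I)=\rho(I_1)=\delta+1$.

Let $y=(m,t)$ attain $\reg I^t$ for a large $t$. By \eqref{top} we have $K(y)=K(y+t\hat v)$. Now $x^v\cdot x^b=x_0(x^{a_0})^2$, so $x^{tv}I^t\subseteq I_1^{2t}\subseteq I^{2t}$. The complex of $I_1$ at $y+t\hat v$ therefore lies between $K(y)$ and $K(y+t\hat v)$, and equals both. By \eqref{betti}, $e(I)\le e(I_1)$. As $I_1$ involves only $n-1$ variables, Theorems \ref{criterion} and \ref{sharp1} give $e(I_1)=O(q^{n-2})$.

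At $t=\max\{\rstab(I),M-1\}$, inequality \eqref{lower} gives $t\ge q^{n-1}-O(q^{n-2})$. For large $q$ it follows that $\rstab(I)\ge q^{n-1}/2$.
\end{proof}

We end by showing that the exponential dependence on $n$ in Theorem B cannot be avoided.

\begin{Proposition}
Let $r\ge1$ and $n=8r+10$. There is an ideal $I\subset S$ generated by squarefree monomials of degree $3$ with $e(I)\ge2^r-1$ and $\rstab(I)\ge(2^r-1)/n$.
\end{Proposition}

\begin{proof}
Let $I$ be generated by $g_{i,s}=x_{i,s}x_{i,s+1}w_{i,s}$ for $0\le i\le r$ and $s\in\ZZ/6$. The variables are distinct, except that $w_{0,4}=w_{0,5}$, $w_{r,0}=w_{r,1}$ and
$$w_{i,0}=w_{i,2}=w_{i+1,5},\qquad w_{i,1}=w_{i,3}=w_{i+1,4}\qquad(0\le i<r).$$
Let $f$ and $f'$ be the products of the $g_{i,s}^{2^i}$ over even $s$ and over odd $s$, respectively. For large $t$, multiply both by the power of $g_{0,0}$ which makes them generators of $I^t$. Then $f/f'=(w_{r,2}/w_{r,3})^{2^r}$.

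Consider a product of $t$ generators which divides $\operatorname{lcm}(f,f')$. By degree it has the same $x$-part as $f$. So its exponent of $g_{i,s}$ exceeds that in $f$ by $(-1)^s\mu_i$, for some integers $\mu_i$. The identifications give $\mu_{i+1}=2\mu_i$, and the variables $w_{r,2},w_{r,3}$ give $-2^r\le\mu_r\le0$. Hence the product is $f$ or $f'$.

It follows that $I^t$ has a minimal first syzygy of degree $3t+2^r$, so $e(I)\ge2^r-1$. On the other hand, the Taylor resolution gives $\reg I^t\le nt$ for all $t\ge1$. Taking $t=\rstab(I)$ we obtain $\rstab(I)\ge e(I)/n$.
\end{proof}

\end{document}
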